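\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\SL}{\operatorname{SL}(2,\C)}
\newcommand{\V}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\xo}[1]{{\mathsf x}^0_{#1}}
\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Bal}{\mathcal B}

\begin{document}

\title{Complex Schottky Groups with No Proper Affine Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
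Drumm proved that every Schottky subgroup of $\operatorname{SO}(2,1)$ is the
linear part of a proper affine action on $\R^3$.  We show that this theorem
is false over the complex numbers.  In every rank at least two, there is an
open set of Schottky subgroups of $\operatorname{SO}(3,\C)$ none of whose
affine deformations acts properly on $\C^3$, even after passing to a subgroup
of finite index.  Near an open and dense subset of the boundary of Schottky
space, every group is of this kind.  The obstruction is a positive linear
relation among finitely many Margulis invariants.  The same construction
applies near every non-Fuchsian maximal cusp, free or not.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complete affine manifold is the quotient of an affine space by a group of
affine transformations acting freely and properly.  Milnor asked whether such
a group must be virtually polycyclic.  Margulis~\cite{M1,M2} showed that it
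need not be, by making a free group act properly on $\R^3$ with linear part in
$\operatorname{SO}(2,1)$.

This raises the question of which linear groups can occur.  An {\em affine
deformation} of a linear group is an affine action having that group as its
linear part.  Drumm~\cite{D1,D2} proved that every finitely generated, free,
discrete subgroup of $\operatorname{SO}(2,1)$ has a proper affine deformation.
In particular every Schottky group has one, however close it is to
degenerating.

Properness is governed by the {\em Margulis invariant}, which must have the
same sign on the whole group.  Goldman-Margulis~\cite{GM} identified this
invariant with the derivative of the length of a closed geodesic.
Goldman-Labourie-Margulis~\cite{GLM} then showed that, for a Schottky group,
the proper deformations are those which lengthen all geodesics uniformly, or
shorten them all uniformly.  Charette~\cite{C} had shown that, for a punctured
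torus, positivity on the words of bounded length does not suffice.  Her
negative invariants occur on words of the form $\gamma\eta^n$.

All of these notions make sense over $\C$.  The group
$\operatorname{SO}(3,\C)=\SL/\{\pm I\}$ acts on
$\C^3=\mathfrak{sl}(2,\C)$, its discrete subgroups are the Kleinian groups, and
the Margulis invariant becomes the derivative of complex length.  Proper
actions on this space have been constructed for certain free groups by
Smilga~\cite{S}, for right-angled reflection groups by
Danciger-Gu\'eritaud-Kassel~\cite{DGK2}, and for quasi-Fuchsian groups near the
Fuchsian locus by Bridgeman-Canary-Sambarino~\cite{BCS}.  Every {\em classical}
Schottky group also has a proper affine deformation; see
Example~\ref{ex:classical}.  One is thus led to ask whether Drumm's theorem
holds for all complex Schottky groups.

In this paper we show that it does not, and that near the boundary of Schottky
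space failure is the rule.  We start from a {\em maximal cusp}, a Kleinian
group with as many parabolic classes as possible.  We open its cusps so that
each parabolic $c$ becomes a short screw motion which rotates much more than it
translates.  For a suitable $x$, the words $c^mx$ then impose two conditions on
a deformation which shortens no geodesic:
\begin{itemize}
\item for moderate $m$, they confine the variation of the squared complex
length of $c$ to the right half-plane, and keep it off the imaginary axis
unless it vanishes;
\item when $c^m$ has made a turn and a quarter, they confine the same variation
to the left half-plane.
\end{itemize}
In the limit all of these variations vanish, and the rigidity of the maximal
cusp forces the deformation to be trivial.

The use of the words $c^mx$ to produce a negative invariant goes back
to~\cite{C}, where the linear part is fixed and one deformation is excluded at a
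time.  Here finitely many words exclude all deformations at once.  There is a
parallel phenomenon in complex dynamics: Firsova-Gorbovickis~\cite{FG} found,
by a convex hull criterion and different estimates, that critical points of the
multipliers of quadratic polynomials accumulate on an open set outside the
Mandelbrot set.  We do not determine exactly which Kleinian groups have a
proper affine deformation.  In particular, we leave open whether a
geometrically infinite one can.

Section~\ref{sec:properties} defines the complex Margulis invariant and gives a
criterion which excludes every proper deformation of a given linear group.
Section~\ref{sec:cusp} computes the invariants of the words $c^mx$ near a
maximal cusp, and shows that the groups we obtain are convex cocompact.

Let $F_r$ be the free group of rank $r\geq 2$.  Let $\X$ be the complex manifold
of conjugacy classes of non-elementary representations $F_r\to\SL$.  {\em
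Schottky space} is the open subset $\Sch\subset\X$ of faithful, convex cocompact
representations.  In Section~\ref{sec:main} we prove the following two
theorems.

\begin{thm}\label{thm:main}
For every $r\geq 2$, there is an open set $\Bal\subset\X$ with the following
properties.
\begin{enumerate}
\item The set $\Bal\cap\partial\Sch$ is open and dense in $\partial\Sch$.  In
particular, $\Bal\cap\Sch$ is a non-empty open set whose closure contains
$\partial\Sch$.
\item If $\rho\in\Bal$, then neither $\rho$ nor its restriction to any subgroup
of finite index has an affine deformation acting properly on $\C^3$.
\item If $\rho\in\Bal$, there is a non-empty set of at most $6r-5$ elements
whose Margulis invariants satisfy a linear relation with positive coefficients,
the same for all affine deformations of $\rho$.
\item Every point of $\Bal\cap\Sch$ has a neighborhood in which, of any two
distinct groups, each has a closed geodesic strictly shorter than the
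corresponding geodesic of the other.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:general}
Every non-Fuchsian maximal cusp $\rho_0:\pi\to\SL$ is a limit of faithful,
convex cocompact representations of $\pi$ which have no proper affine
deformation on any subgroup of finite index.
\end{thm}

\section{The complex Margulis invariant, properties}\label{sec:properties}

Let $\V=\mathfrak{sl}(2,\C)\cong\C^3$, with the adjoint action of $\SL$ and the
invariant bilinear form $\tr(XY)$.  A matrix in $\SL$ is {\em loxodromic} if it
has an eigenvalue $\mu$ with $|\mu|>1$.  It then translates along its axis in
$\HH$ by the distance $2\log|\mu|$.

Throughout, $\pi$ is a finitely generated group.  A representation
$\rho:\pi\to\SL$ is {\em non-elementary} if its image contains two loxodromic
elements with no common fixed point in $\C\mathrm P^1$.  This condition is open,
and it passes to subgroups of finite index.

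\subsection{Affine deformations}

A {\em cocycle} for $\rho$ is a map $u:\pi\to\V$ such that:
\begin{equation*}
u(gh)=u(g)+\Ad(\rho(g))\,u(h).
\end{equation*}
It defines the affine deformation:
\begin{equation*}
g\cdot X=\Ad(\rho(g))X+u(g),
\end{equation*}
and every affine deformation of $\rho$ arises in this way.  The deformation is
{\em proper} if, for each compact $K\subset\V$, only finitely many $g\in\pi$
satisfy $g\cdot K\cap K\neq\emptyset$.  The {\em coboundaries} are the cocycles
$g\mapsto Y-\Ad(\rho(g))Y$.  We write $Z^1(\rho)$ for the space of cocycles and
$H^1(\rho)$ for its quotient by the coboundaries.

Fix a finite generating set of $\pi$.  Given $u$, set
$\rho_t(a)=\exp(tu(a))\rho(a)$ for each generator $a$ and each $t\in\C$, and
extend $\rho_t$ to words in the generators.  If a word represents $g\in\pi$, the
derivative of its matrix at $t=0$ is $u(g)\rho(g)$, whichever word is chosen.
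Thus any holomorphic function $f$ of finitely many matrices $\rho(g)$ has a
well-defined derivative in the direction $u$.  We denote it by $\dot f$.

\subsection{The Margulis invariant}

Suppose that $\rho(g)$ is loxodromic, and write:
\begin{equation*}
\rho(g)=\mu Q+\mu^{-1}(I-Q),\qquad |\mu|>1,
\end{equation*}
where $Q$ is a projection of rank one.  The vector $\xo{g}=2Q-I$ lies in $\V$ and
is fixed by $\Ad(\rho(g))$.

\begin{defn}
The {\em Margulis invariant} of $g$ is the complex number:
\begin{equation*}
\alpha_u(g)=\tr\big(u(g)\,\xo{g}\big).
\end{equation*}
\end{defn}

Whenever we write $\alpha_u(g)$, it is understood that $\rho(g)$ is loxodromic.
The invariant is $\C$-linear in $u$, it vanishes on coboundaries, and
$\alpha_u(g^n)=n\alpha_u(g)$ for $n\geq 1$.  The next lemma is the complex form
of the observation of Goldman-Margulis~\cite{GM}.

\begin{lemma}\label{lem:derivative}
With the notation above, let $Y=[\dot Q,Q]$ and $\tau=\tr\rho(g)$.  Then:
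\begin{equation}\label{eq:axis}
\alpha_u(g)=\frac{2\dot\mu}{\mu},\qquad
g\cdot Y=Y+\tfrac12\alpha_u(g)\,\xo{g}.
\end{equation}
In particular, $\re\alpha_u(g)$ is the derivative of the translation length of
$\rho(g)$.  Moreover, with an absolute implied constant as $|\tau|\to\infty$:
\begin{equation}\label{eq:trace}
\alpha_u(g)=\frac{2\dot\tau}{\tau}\,\big(1+O(|\tau|^{-2})\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $Q^2=Q$ gives $\dot Q=\dot QQ+Q\dot Q$ and $Q\dot QQ=0$, so that
$[Y,Q]=\dot Q$.  The derivative of $\rho(g)$ is therefore
$(\dot\mu/\mu)\,\xo{g}\rho(g)+[Y,\rho(g)]$, which means that:
\begin{equation*}
u(g)=\frac{\dot\mu}{\mu}\,\xo{g}+Y-\Ad(\rho(g))Y.
\end{equation*}
Since $\tr(\xo{g}\xo{g})=2$, this proves~\eqref{eq:axis}.  Finally,
$\tau=\mu+\mu^{-1}$ gives $\alpha_u(g)=2\dot\tau/(\mu-\mu^{-1})$, and
\eqref{eq:trace} follows.
\end{proof}

\subsection{A criterion for non-properness}

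The following is a version of Margulis' opposite sign lemma~\cite{M1,M2}.  For
Anosov linear parts, stronger criteria are due to Kassel-Smilga and to Ghosh;
see the account in~\cite{BCS}.  We give a direct proof, because we also need
linear parts which are not Anosov.

\begin{lemma}\label{lem:nonproper}
Let $\rho$ be non-elementary and let $u\in Z^1(\rho)$.  Suppose that
$\gamma_1,\ldots,\gamma_k\in\pi$ and $p_1,\ldots,p_k>0$, with $k\geq 1$, satisfy:
\begin{equation*}
\sum_{i=1}^kp_i\,\alpha_u(\gamma_i)=0.
\end{equation*}
Then the affine deformation defined by $u$ is not proper.
\end{lemma}

\begin{proof}
Choose words for the $\gamma_i$.  For small $t$, let $\mu_i(t)$ be the expanding
eigenvalue of $\rho_t(\gamma_i)$ and let $P_i(t)$ be its spectral projection.  The
group $\rho(\pi)$ fixes no point of $\C\mathrm P^1$.  We may therefore choose words
$\delta_i$ such that $\rho(\delta_i)$ does not send the image of $P_{i+1}(0)$ to the
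kernel of $P_i(0)$, the indices being read modulo $k$.  The matrix:
\begin{equation*}
P(t)=P_1(t)\rho_t(\delta_1)\cdots P_k(t)\rho_t(\delta_k)
\end{equation*}
then has rank one and non-zero trace, for $t$ in a small closed disc $\Delta$
about $0$.

For a large integer $N$, set $n_i=\lfloor Np_i\rfloor$ and:
\begin{equation*}
w_N=\gamma_1^{n_1}\delta_1\cdots\gamma_k^{n_k}\delta_k,\qquad
M_N(t)=\prod_i\mu_i(t)^{n_i}.
\end{equation*}
Shrinking $\Delta$ if necessary, $\rho_t(w_N)/M_N(t)$ converges to $P(t)$
uniformly on $\Delta$.  It thus has a simple dominant eigenvalue $\nu_N(t)$, with
spectral projection $Q_N(t)$.  These are holomorphic in $t$, and they converge
uniformly to $\tr P(t)$ and $P(t)/\tr P(t)$.  By Cauchy's estimate, the quantities
$\dot\nu_N/\nu_N$, $Q_N$ and $\dot Q_N$ are bounded at $t=0$.

The expanding eigenvalue of $\rho_t(w_N)$ is $M_N(t)\nu_N(t)$.  Its modulus tends
to infinity, so there are infinitely many distinct $w_N$.  By
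Lemma~\ref{lem:derivative}:
\begin{equation*}
\alpha_u(w_N)=\sum_i(n_i-Np_i)\,\alpha_u(\gamma_i)+\frac{2\dot\nu_N}{\nu_N},
\end{equation*}
which is bounded.  By~\eqref{eq:axis}, the points $Y_N=[\dot Q_N,Q_N]$ and
$w_N\cdot Y_N$ all lie in one bounded set.
\end{proof}

\subsection{Balanced representations}

\begin{defn}
A non-elementary representation $\rho$ is {\em balanced} if, for every
$u\in Z^1(\rho)$ which is not a coboundary, there is some $g\in\pi$ with
$\re\alpha_u(g)<0$.
\end{defn}

In other words, every non-trivial infinitesimal deformation shortens some
geodesic.

\begin{lemma}\label{lem:balanced}
Let $\rho$ be balanced.  There are elements $\gamma_1,\ldots,\gamma_k$ and numbers
$p_1,\ldots,p_k>0$, with $1\leq k\leq 2\dim_\C H^1(\rho)+1$, such that:
\begin{equation}\label{eq:relation}
\sum_{i=1}^kp_i\,\alpha_u(\gamma_i)=0\qquad\text{for all }u\in Z^1(\rho).
\end{equation}
Neither $\rho$ nor its restriction to any subgroup of finite index has a proper
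affine deformation.
\end{lemma}

\begin{proof}
Consider the functionals $u\mapsto\re\alpha_u(g)$ on the real vector space
$H^1(\rho)$.  If $0$ were not in their convex hull, some non-zero class would make
them all non-negative.  So $0$ is in their convex hull, and Carath\'eodory's
theorem gives the real part of~\eqref{eq:relation}, with the stated bound on $k$.
Replacing $u$ by $\sqrt{-1}\,u$ gives the imaginary part.

Now let $\pi'\subset\pi$ have finite index, and let $u'$ be a cocycle on $\pi'$.
We use the transfer.  Choose representatives $g_j$ of the left cosets of $\pi'$.
For $\gamma\in\pi$, write $\gamma g_j=g_{\sigma(j)}h_j$ with $h_j\in\pi'$, and set:
\begin{equation*}
u(\gamma)=\sum_j\Ad(\rho(g_{\sigma(j)}))\,u'(h_j).
\end{equation*}
This is a cocycle on $\pi$.  Choose $n\geq 1$ so that each $\gamma_i^n$ fixes every
coset.  Then:
\begin{equation*}
n\,\alpha_u(\gamma_i)=\sum_j\alpha_{u'}(g_j^{-1}\gamma_i^ng_j).
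\end{equation*}
Thus~\eqref{eq:relation} yields a positive relation among Margulis invariants of
$u'$.  By Lemma~\ref{lem:nonproper}, $u'$ does not define a proper action.
\end{proof}

For $\pi=F_r$, the tangent space to $\X$ at $\rho$ is $H^1(\rho)$, of dimension
$3r-3$.  Let $\Bal\subset\X$ be the set of balanced classes.

\begin{lemma}\label{lem:open}
The set $\Bal$ is open.  Each of its points has a neighborhood $U$ such that, for
distinct $\rho_1,\rho_2\in U$, some element is loxodromic throughout $U$ and has
strictly smaller translation length under $\rho_2$ than under $\rho_1$.
\end{lemma}

\begin{proof}
Work in a chart centered at a balanced point.  For each unit vector $v$, some
length function has negative derivative in the direction $v$.  This inequality
persists for nearby points and nearby directions.  By compactness of the unit
sphere, there is a ball $U$ about the center such that, for every $v$, some
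length function has negative derivative in the direction $v$ throughout $U$.  So
$U\subset\Bal$.  For the last assertion, integrate along the segment from $\rho_1$
to $\rho_2$.
\end{proof}

\begin{ex}\label{ex:classical}
A classical Schottky group always has a proper affine deformation.  The
construction is Drumm's, in the form given to it by the strip deformations of
Danciger-Gu\'eritaud-Kassel~\cite{DGK1}.

Each generator $a$ maps the complement of a half-space $H_a^-\subset\HH$ onto a
half-space $H_a^+$, and these $2r$ half-spaces have disjoint closures in the closed
ball.  Fix $o$ outside all of them.  View $\V$ as the space of Killing fields.  Let
$u(a)$ be an infinitesimal translation along a geodesic perpendicular to the plane
$\partial H_a^+$, directed into $H_a^+$.  It is normal to that plane at every point
of the plane.

The inner product of a Killing field $X$ with the unit tangent of an oriented
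geodesic $\sigma$ is constant along $\sigma$; call it $\langle X,\sigma\rangle$.  It
is positive when $X=u(a)$ and $\sigma$ enters $H_a^+$.  The closure of the orbit of
$o$ misses the closure of $\partial H_a^+$.  Hence, by compactness, there is a
uniform lower bound $c>0$ when $\sigma$ joins two points of that orbit.

Now let $\gamma$ be a reduced word of length $n$, and let $\sigma$ run from $o$ to
$\gamma o$.  The cocycle relation writes $u(\gamma)$ as a sum of $n$ terms, one for
each translate of a plane $\partial H_a^+$ crossed by $\sigma$, and each is directed
the way $\sigma$ crosses.  Thus $\langle u(\gamma),\sigma\rangle\geq cn$.  If
$\gamma\cdot X=X'$, then $u(\gamma)=X'-\Ad(\rho(\gamma))X$, so that:
\begin{equation*}
cn\leq\|X'(o)\|+\|X(o)\|.
\end{equation*}
The action is therefore proper.
\end{ex}

It follows that no balanced Schottky group is classical.  This is consistent with
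the theorem of J\o rgensen-Marden-Maskit~\cite{JMM} that limits of classical
Schottky groups have non-empty domain of discontinuity.

\section{Words near a maximal cusp}\label{sec:cusp}

\subsection{Maximal cusps}

\begin{defn}
A faithful representation $\rho_0:\pi\to\SL$ of a torsion-free group is a {\em
maximal cusp} if its image $\Gamma_0$ is a geometrically finite Kleinian group
without cusps of rank two, whose domain of discontinuity $\Omega$ is non-empty, and
every component of $\Omega/\Gamma_0$ is a thrice-punctured sphere.  It is {\em
Fuchsian} if its limit set is a circle.
\end{defn}

We use the standard structure of these groups; see~\cite{KMS,CCHS}.  Each component
of $\Omega$ is a round disc.  Its stabilizer is a Fuchsian group
$\langle a,b\rangle$ in which $a$, $b$ and $ab$ are parabolic, and every parabolic
lies in such a stabilizer.  There are $d=-3\chi(\pi)$ conjugacy classes of maximal
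parabolic subgroups.  We choose generators $c_1,\ldots,c_d$ for representatives of
these classes.

For the remainder of this section, $\rho_0$ is a non-Fuchsian maximal cusp.  Write
$\tr\rho_0(c_i)=2\epsilon_i$ with $\epsilon_i=\pm1$.  For $\rho$ near $\rho_0$, define
a small number $\lambda_i$, up to sign, by:
\begin{equation*}
\epsilon_i\tr\rho(c_i)=2\cosh(\lambda_i/2),\qquad\text{and set } s_i=\lambda_i^2.
\end{equation*}
Since $2\cosh(\sqrt s/2)=2+s/4+\cdots$, the number $s_i$ is a holomorphic function of
$\tr\rho(c_i)$, with non-zero derivative.  The element $\rho(c_i)$ is parabolic when
$s_i=0$, elliptic when $s_i$ is a negative real number, and loxodromic otherwise.

The next lemma is known; compare Choi-Series~\cite{CS}.  We recall how it follows
from the rigidity theorem of Garland~\cite{Ga} (see also~\cite[Chapter 8]{K}): if
$\Gamma'$ is a torsion-free lattice in $\operatorname{PSL}(2,\C)$, then a cocycle
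$\Gamma'\to\V$ which is a coboundary on every parabolic cyclic subgroup is a
coboundary.

\begin{lemma}\label{lem:rigid}
If $u\in Z^1(\rho_0)$ satisfies $\dot s_1=\cdots=\dot s_d=0$, then $u$ is a
coboundary.  The variety $\Hom(\pi,\SL)$ is smooth at $\rho_0$, and
$s=(s_1,\ldots,s_d)$ is a submersion there.
\end{lemma}

\begin{proof}
The convex hull of the limit set is bounded by disjoint planes, one for each
component of $\Omega$, and its quotient by $\Gamma_0$ has finite volume.  Choose one
plane in each orbit.  Let $\Pi_j$ be their stabilizers and $r_j$ the reflections in
them.  By Poincar\'e's theorem, $\Gamma_0$ and the $r_j$ generate a lattice
$\widehat\Gamma$ in the full isometry group of $\HH$.  It is obtained from $\Gamma_0$
by adjoining the $r_j$, with the relations that $r_j^2=1$ and that $r_j$ commutes with
$\Pi_j$.  Its parabolic fixed points are the translates of those of $\Gamma_0$.

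Write $\Pi_j=\langle a,b\rangle$ as above.  The traces of $a$, $b$ and $ab$ have zero
derivative, since each of these elements is conjugate to a power of some $c_i$.  These
three traces are local coordinates on the space of conjugacy classes of irreducible
pairs.  Hence $u(g)=Y_j-\Ad(g)Y_j$ on $\Pi_j$, for some $Y_j\in\V$.  Regard $\V$ as the
real Lie algebra of the isometry group, and set $u(r_j)=Y_j-\Ad(r_j)Y_j$.  This respects
the relations, so it extends $u$ to a cocycle on $\widehat\Gamma$.

Let $\Gamma'\subset\widehat\Gamma$ be torsion-free, orientation-preserving and of finite
index.  Each of its cusp groups contains some $g\neq1$ which is conjugate into a $\Pi_j$.
After subtracting a coboundary, $u(g)=0$.  If $h\neq1$ is in the same cusp group, then
$u(h)$ is fixed by $\Ad(g)$.  The fixed line of $\Ad(g)$ lies in the image of
$\Ad(h)-1$, so $u$ is a coboundary on $\langle h\rangle$.  By Garland's theorem, $u$ is a
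coboundary on $\Gamma'$.  It is then a coboundary on $\widehat\Gamma$, and so on
$\Gamma_0$.

It follows that $\dim Z^1(\rho_0)\leq d+3$.  On the other hand, $\pi$ is the fundamental
group of a compact aspherical $3$-manifold with non-empty boundary.  It therefore has a
presentation of deficiency $1-\chi(\pi)$, and every component of $\Hom(\pi,\SL)$ has
dimension at least $3-3\chi(\pi)=d+3$.  Thus the variety is smooth at $\rho_0$, with
tangent space $Z^1(\rho_0)$.  The kernel of $ds$ has dimension three, so $ds$ is onto.
\end{proof}

\begin{ex}
Let $\pi=\langle a,b\rangle$ be free.  The representation with
$\tr a=\tr b=2$ and $\tr ab=2+2\sqrt{-1}$ is a non-Fuchsian maximal cusp, whose limit
set is the Apollonian gasket.  Its parabolic classes are $a$, $b$ and $[a,b]$.  Here one
sees directly that their traces are local coordinates, from the identity
$\tr[a,b]=x^2+y^2+z^2-xyz-2$, where $(x,y,z)=(\tr a,\tr b,\tr ab)$.
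\end{ex}

\subsection{Words of the form $c^mx$}

Fix an index $i$ and drop it from the notation.  For $\rho$ near $\rho_0$, set
$N=\epsilon\rho(c)-\cosh(\lambda/2)I$.  Then $N^2=\sinh^2(\lambda/2)I$, so for all
$m\in\Z$:
\begin{equation}\label{eq:power}
\epsilon^m\rho(c)^m=T_mI+S_mN,
\end{equation}
where:
\begin{equation*}
T_m=\cosh(m\lambda/2),\qquad S_m=\frac{\sinh(m\lambda/2)}{\sinh(\lambda/2)}.
\end{equation*}
Both are holomorphic functions of $s$ near $0$.  For $x\in\pi$, put
$b=\tr(N\rho(x))$.  If $b\neq0$, put $z=\tr\rho(x)/b$.  Then:
\begin{equation}\label{eq:word}
\tau_m:=\epsilon^m\tr\rho(c^mx)=b\,(S_m+zT_m).
\end{equation}
The functions $b$ and $z$ are holomorphic in $\rho$ and do not depend on $m$.

\begin{lemma}\label{lem:x}
There is an $x\in\pi$ such that $b\neq0$ and $\im z\neq0$ at $\rho_0$.
\end{lemma}

\begin{proof}
Conjugate so that $\epsilon\rho_0(c)=\left(\begin{smallmatrix}1&1\\0&1
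\end{smallmatrix}\right)$.  Then $b$ is the lower left entry of $\rho_0(x)$.  It is
non-zero when $x$ does not fix $\infty$, and in that case:
\begin{equation*}
z=x(\infty)-x^{-1}(\infty).
\end{equation*}
Suppose that this number is always real.  No loxodromic element of $\Gamma_0$ fixes
$\infty$.  Taking high powers of such an element, we find that its two fixed points have
the same imaginary part.  Such pairs are dense among pairs of limit points.  The limit set
therefore lies in a circle through $\infty$, contrary to our assumption.
\end{proof}

We fix such an $x$.  The next two lemmas compute $\alpha_u(c^mx)$ in two ranges of $m$.

\begin{lemma}\label{lem:short}
Let $u\in Z^1(\rho_0)$.  For large $|m|$, the element $\rho_0(c^mx)$ is loxodromic, and:
\begin{equation*}
\alpha_u(c^mx)=\Big(\frac{m^2}{12}+\frac{mz}{6}\Big)\dot s+O(1)
\qquad\text{as }|m|\to\infty.
\end{equation*}
Consequently, if $\re\alpha_u(c^mx)\geq0$ for all large $|m|$, then either
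$\re\dot s>0$ or $\dot s=0$.
\end{lemma}

\begin{proof}
Near $s=0$ we have:
\begin{equation*}
S_m=m+\frac{m^3-m}{24}\,s+O(s^2),\qquad T_m=1+\frac{m^2}{8}\,s+O(s^2).
\end{equation*}
By~\eqref{eq:word}, $\tau_m=b(m+z)$ at $\rho_0$, which tends to infinity.  Moreover:
\begin{equation*}
\frac{\dot\tau_m}{\tau_m}
=\frac{\dot b}{b}+\frac{\dot z}{m+z}+\frac{m^3+3zm^2-m}{24(m+z)}\,\dot s
=\frac{m^2+2zm}{24}\,\dot s+O(1).
\end{equation*}
The factor $1+O(m^{-2})$ in~\eqref{eq:trace} changes this by $O(1)$, which proves the
formula.

Suppose that the real parts are non-negative.  Dividing by $m^2$ gives $\re\dot s\geq0$.
If $\re\dot s=0$, then:
\begin{equation*}
\re\alpha_u(c^mx)=-\frac m6\,\im z\,\im\dot s+O(1).
\end{equation*}
Since $m$ takes both signs and $\im z\neq0$, we must have $\im\dot s=0$.
\end{proof}

We say that cocycles $u_n\in Z^1(\rho_n)$ converge if their values on the generators do.

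\begin{lemma}\label{lem:long}
Suppose that $\rho_n\to\rho_0$, and that the numbers $s^{(n)}=s(\rho_n)$ are non-zero and
satisfy $s^{(n)}/|s^{(n)}|\to-1$.  Suppose that $u_n\in Z^1(\rho_n)$ converges to
$u\in Z^1(\rho_0)$.  Then there are integers $m_n$ such that $\rho_n(c^{m_n}x)$ is
loxodromic for large $n$, and:
\begin{equation*}
|s^{(n)}|\;\alpha_{u_n}(c^{m_n}x)\longrightarrow-\Big(\frac{5\pi}{4}-1\Big)\dot s,
\end{equation*}
where $\dot s$ is the derivative at $\rho_0$ in the direction $u$.
\end{lemma}

\begin{proof}
We omit the index $n$.  Choose the sign of $\lambda$ so that
$\lambda/|\lambda|\to\sqrt{-1}$, and set:
\begin{equation*}
m=\Big\lfloor\frac{5\pi}{2|\lambda|}\Big\rfloor,\qquad\zeta=\frac{m\lambda}{2}.
\end{equation*}
Then $\zeta\to\frac{5\pi}{4}\sqrt{-1}$.  So $\sinh\zeta$ has a non-zero limit, and
$\zeta\coth\zeta\to\frac{5\pi}{4}$.  It follows that $T_m$ is bounded, while $S_m$ and
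$\tau_m$ tend to infinity.

Holding $m$ fixed, we have $s\,\partial_s=\frac\lambda2\,\partial_\lambda$.  Therefore:
\begin{equation*}
s\,\partial_sT_m=\frac\zeta2\sinh\zeta=O(1),\qquad
\frac{s\,\partial_sS_m}{S_m}
=\frac12\Big(\zeta\coth\zeta-\frac\lambda2\coth\frac\lambda2\Big)
\longrightarrow\frac12\Big(\frac{5\pi}{4}-1\Big).
\end{equation*}
Differentiating~\eqref{eq:word} at $\rho_n$ in the direction $u_n$ gives:
\begin{equation*}
s\,\frac{\dot\tau_m}{\tau_m}=s\,\frac{\dot b}{b}
+\frac{(s\,\partial_sS_m+z\,s\,\partial_sT_m)\,\dot s+s\,\dot z\,T_m}{S_m+zT_m}.
\end{equation*}
The quantities $b$, $z$, $\dot b$, $\dot z$ and $\dot s$ converge to their values at
$(\rho_0,u)$, and the limit of $b$ is non-zero.  The right-hand side thus tends to
$\frac12(\frac{5\pi}{4}-1)\dot s$.  The lemma follows from~\eqref{eq:trace} and
$s/|s|\to-1$.
\end{proof}

\begin{prop}\label{prop:balanced}
There are a neighborhood $\mathcal V$ of $\rho_0$ and an $\varepsilon>0$ such that
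$\rho\in\mathcal V$ is balanced whenever:
\begin{equation*}
s_i(\rho)\neq0\quad\text{and}\quad|\arg(-s_i(\rho))|<\varepsilon
\qquad\text{for all }i.
\end{equation*}
\end{prop}

\begin{proof}
If not, there are non-elementary representations $\rho_n\to\rho_0$, none of them
balanced, such that $s_i(\rho_n)/|s_i(\rho_n)|\to-1$ for every $i$.  Choose
$u_n\in Z^1(\rho_n)$, not a coboundary, such that $\re\alpha_{u_n}(g)\geq0$ whenever
$\rho_n(g)$ is loxodromic.

Identify a cocycle with its values on the generators, and fix a Hermitian inner product
on such tuples.  Subtracting a coboundary and rescaling by a positive number, we may assume
that $u_n$ has norm one and is orthogonal to the coboundaries of $\rho_n$.  After passing to
a subsequence, $u_n$ converges to some $u\in Z^1(\rho_0)$.  This cocycle has norm one and is
orthogonal to the coboundaries of $\rho_0$.  So $u$ is not a coboundary.

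If $\rho_0(g)$ is loxodromic, then so is $\rho_n(g)$ for large $n$, and
$\re\alpha_u(g)\geq0$ by continuity.  By Lemma~\ref{lem:short}, for each $i$ either
$\re\dot s_i>0$ or $\dot s_i=0$.  But $5\pi/4>1$, so Lemma~\ref{lem:long} gives
$\re\dot s_i\leq0$.  Hence $\dot s_i=0$ for every $i$, which contradicts
Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Opening the cusps}

It remains to find discrete groups among these representations.  The condition below is
the radial approach to a cusp studied by McMullen~\cite{Mc}.  We include a proof that it
forces convex cocompactness.

\begin{prop}\label{prop:cocompact}
For each $\theta\in(0,\pi)$, there is a neighborhood of $\rho_0$ in which every $\rho$
satisfying:
\begin{equation}\label{eq:sector}
s_i(\rho)\neq0\quad\text{and}\quad|\arg s_i(\rho)|\leq\theta\qquad\text{for all }i
\end{equation}
is faithful and convex cocompact.
\end{prop}

\begin{proof}
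Write $(y|y')_o$ for the Gromov product in $\HH$, and $\delta$ for the constant in its
four-point inequality.  Let $\kappa>0$ and $K=2\kappa+2\delta$.  Suppose that
$x_0,\ldots,x_n$ satisfy $d(x_{j-1},x_j)\geq2K$ and $(x_{j-1}|x_{j+1})_{x_j}\leq\kappa$.
Induction on $j$, using the four-point inequality, gives
$(x_0|x_{j+1})_{x_j}\leq\kappa+\delta$.  Consequently:
\begin{equation}\label{eq:broken}
d(x_0,x_n)\geq\sum_j\big(d(x_{j-1},x_j)-K\big)\geq\frac12\sum_jd(x_{j-1},x_j).
\end{equation}

{\bf Step 1: cutting words into pieces.}  In this step $\pi$ acts through $\rho_0$.  Let
$C$ be the convex hull of the limit set and let $o\in C$.  Choose an invariant family of
open horoballs with disjoint closures at the parabolic fixed points, none containing $o$.
Let $B_i$ be the one fixed by $c_i$.  By geometric finiteness, there is a $D>0$ such that:
\begin{itemize}
\item every point of $C$ outside the horoballs is within $D$ of $\pi o$;
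\item every point of $C\cap\partial B_i$ is within $D$ of $\langle c_i\rangle o$.
\end{itemize}
Take $\kappa=3D+1$, let $K$ be as above, and set $L=2K+2D+1$.  Define:
\begin{align*}
F&=\{f\in\pi\mid d(o,fo)\leq L+2D\},\\
E&=\{fc_i^mf'\mid f,f'\in F,\ 1\leq i\leq d,\ m\in\Z\}.
\end{align*}
The set $F$ is finite, and both sets are symmetric.

Given $\gamma\in\pi$, mark points $y_0=o,y_1,\ldots,y_n$ on the segment from $o$ to
$\gamma o$, as follows.  From $y_{j-1}$, advance a distance $L$; if the point reached lies
in a horoball, continue until the segment leaves that horoball.  Call the resulting point
$y_j$.  Stop when the remaining distance is less than $L$.  Choose $\gamma_j\in\pi$ with
$d(\gamma_jo,y_j)\leq D$ and $\gamma_0=1$, and let $g_j=\gamma_{j-1}^{-1}\gamma_j$.  Then
$\gamma=g_1\cdots g_nf$ with $f\in F$, and:
\begin{equation}\label{eq:pieces}
d(o,g_jo)\geq2K+1,\qquad(g_j^{-1}o\,|\,g_{j+1}o)_o\leq3D.
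\end{equation}

Each $g_j$ lies in $E$.  This is clear if $d(y_{j-1},y_j)=L$.  Otherwise $y_j$ is the exit
point of a horoball $hB_i$, whose entry point is within $L$ of $y_{j-1}$.  The entry and
exit points are within $D$ of $hc_i^ko$ and $hc_i^lo$, for some integers $k$ and $l$.  Then:
\begin{equation*}
g_j=(\gamma_{j-1}^{-1}hc_i^k)\,c_i^{l-k}\,(c_i^{-l}h^{-1}\gamma_j)\in E.
\end{equation*}

{\bf Step 2: the pieces move uniformly little.}  We claim that, as $\rho\to\rho_0$ subject
to~\eqref{eq:sector}, the points $\rho(g)o$ converge to $\rho_0(g)o$ in the Euclidean metric
of the closed ball, uniformly for $g\in E$.

It suffices to consider sequences $\rho\to\rho_0$ and $g=fc^mf'$, with $f$, $f'$ and $c=c_i$
fixed and $|m|\to\infty$.  Choose $\lambda$ with $|\arg\lambda|\leq\theta/2<\pi/2$.  On the
sector $|\arg\zeta|\leq\theta/2$ we have $|\coth\zeta|\leq C_\theta(1+1/|\zeta|)$.  Hence:
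\begin{equation*}
\Big|\frac{T_m}{S_m}\Big|=\big|\sinh(\lambda/2)\coth(m\lambda/2)\big|
=O\Big(|\lambda|+\frac1{|m|}\Big)\longrightarrow0.
\end{equation*}
Let $N_0$ be the value of $N$ at $\rho_0$; it has rank one.  By~\eqref{eq:power}, both
$\rho(g)$ and $\rho_0(g)$ converge projectively to $\rho_0(f)N_0\rho_0(f')$.  So $\rho(g)o$
and $\rho_0(g)o$ both converge to the point of $\C\mathrm P^1$ given by the image of this
matrix.  This proves the claim.

{\bf Step 3: conclusion.}  The functions $d(o,\cdot)$ and $(\cdot|\cdot)_o$ extend
continuously to the closed ball, with values in $[0,\infty]$.  By Step 2 and uniform
continuity, there is a neighborhood of $\rho_0$, independent of $\gamma$, in which
\eqref{eq:sector} and~\eqref{eq:pieces} imply:
\begin{equation*}
d(o,\rho(g_j)o)\geq2K,\qquad(\rho(g_j)^{-1}o\,|\,\rho(g_{j+1})o)_o\leq\kappa.
\end{equation*}
Fix such a $\rho$.  Inequality~\eqref{eq:broken} applies to the points $\rho(\gamma_j)o$.

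Since each $\rho(c_i)$ is loxodromic, there is an $a>0$ such that $d(o,\rho(g)o)\geq a|g|$
for every $g\in E$ with $d(o,\rho(g)o)\geq2K$.  Here $|g|$ denotes word length.  Thus, for
a constant $a'$ and all $\gamma\in\pi$:
\begin{equation*}
d(o,\rho(\gamma)o)\geq\frac a2\,|\gamma|-a'.
\end{equation*}
The orbit map of $\rho$ is a quasi-isometric embedding, so $\rho$ is convex cocompact with
finite kernel.  The kernel is trivial because $\pi$ is torsion-free.
\end{proof}

\section{Main theorem}\label{sec:main}

We treat a single maximal cusp first.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\varepsilon<\pi$ be as in Proposition~\ref{prop:balanced}.  By Lemma~\ref{lem:rigid},
there are representations $\rho_\eta$, tending to $\rho_0$ as $\eta\to0^+$, such that:
\begin{equation}\label{eq:ray}
s_1(\rho_\eta)=\cdots=s_d(\rho_\eta)=-\eta\,e^{\sqrt{-1}\,\varepsilon/2}.
\end{equation}
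For small $\eta$ they are balanced, by Proposition~\ref{prop:balanced}.  They are faithful
and convex cocompact, by Proposition~\ref{prop:cocompact} with $\theta=\pi-\varepsilon/2$.
Now apply Lemma~\ref{lem:balanced}.
\end{proof}

To pass to the whole boundary, we use the theorem of
Canary-Culler-Hersonsky-Shalen~\cite{CCHS}: for every $r\geq2$, maximal cusps are dense in
the boundary of Schottky space.

\begin{lemma}\label{lem:dense}
Non-Fuchsian maximal cusps are dense in $\partial\Sch$.
\end{lemma}

\begin{proof}
A Fuchsian maximal cusp contains a thrice-punctured sphere group with index at most two.
Comparing Euler characteristics, we find that the index is one and that $r=2$.  All traces
are then integers.  Since the traces of $a$, $b$ and $ab$ embed $\X$ in $\C^3$, the Fuchsian
maximal cusps form a closed, discrete subset of $\X$.

It is therefore enough to check that none of them is an isolated point of $\partial\Sch$.
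Consider a small punctured ball about such a point.  It is connected and it meets $\Sch$.
It also contains representations for which $c_1$ is elliptic, because $\tr c_1$ is a
non-constant holomorphic function.  So it meets $\partial\Sch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Bal\subset\X$ be the set of balanced classes.  By Lemma~\ref{lem:open}, it is open and
Item 4 holds.  Items 2 and 3 follow from Lemma~\ref{lem:balanced}, since
$2(3r-3)+1=6r-5$.

To prove Item 1, let $\rho_0\in\partial\Sch$ be a non-Fuchsian maximal cusp.  Here
$d=3r-3=\dim\X$, so by Lemma~\ref{lem:rigid} the functions $s_i$ are holomorphic coordinates
on $\X$ near $\rho_0$.  For small $R>0$, Proposition~\ref{prop:balanced} shows that $\Bal$
contains the set:
\begin{equation*}
A_R=\big\{\,0<|s_i|<R,\ |\arg(-s_i)|<\varepsilon\ \text{ for all }i\,\big\}.
\end{equation*}
This set is a product of sectors, so it is connected.  It meets $\Sch$, because it contains
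the points~\eqref{eq:ray} for small $\eta$.  It is not contained in $\Sch$, because $c_1$ is
elliptic at the point $s_1=\cdots=s_d=-R/2$.  Hence $A_R$ meets $\partial\Sch$.

Letting $R\to0$, we see that $\rho_0$ lies in the closure of $\Bal\cap\partial\Sch$.  By
Lemma~\ref{lem:dense}, this relatively open set is dense in $\partial\Sch$.  Finally, $\Bal$
is open, so each point of $\Bal\cap\partial\Sch$ is a limit of points of $\Bal\cap\Sch$.  The
closure of $\Bal\cap\Sch$ therefore contains all of $\partial\Sch$.
\end{proof}

\end{document}
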